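# A Simple Algorithm for Partial Cover Problems in Sparse Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a partial covering problem one looks for a few sets that together cover a prescribed number of elements. Amini, Fomin and Saurabh proved that covering weight $t$ by $k$ balls of radius $r$ is fixed parameter tractable, with parameters $k$ and $r$, on graphs of bounded local treewidth and on graphs excluding a fixed minor.

We give one short, self-contained proof of both results. It consists of an exchange argument and an induction on the radius. The algorithm uses greedy selection and breadth-first search to list candidate centers, polynomially many in $k$, and then tries all sets of at most $k$ candidates. It needs no graph decomposition and no dynamic programming. For fixed $r$ it runs in time $(2k)^{O(k)}\cdot t\cdot(n+m)$ on both kinds of classes, and indeed on every nowhere dense class.

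## 1 Introduction

Many covering problems remain meaningful when only part of the universe has to be covered. In Partial Dominating Set (PDS), for instance, we ask whether $k$ vertices of a graph can dominate at least $t$ vertices. More generally, in Weighted Partial-$(k,r,t)$-Center (WP-$(k,r,t)$-C) we ask whether $k$ balls of radius $r$ can cover weight at least $t$. The target $t$ is not a parameter, and this makes the problems harder than their classical versions. For example, PDS is $W[1]$-hard on 2-degenerate graphs [10].

Amini, Fomin and Saurabh [1] showed that these problems are fixed parameter tractable (FPT) on two large families of sparse graphs. On graphs of bounded local treewidth they solve WP-$(k,r,t)$-C in time $O(\tau(k,r)\cdot t\cdot(n+m))$, by implicit branching and dynamic programming [1, Theorem 3]. On $H$-minor-free graphs they solve PDS in time doubly exponential in $k$ and polynomial in $n$, with a degree depending on $H$, and remark that the method extends to WP-$(k,r,t)$-C [1, Theorem 6]. The second proof rests on the structure theorem of Robertson and Seymour.

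Several other proofs are now known. Fomin, Lokshtanov, Raman and Saurabh [8] use an exchange argument to reduce the problem to graphs of small treewidth. This gives subexponential algorithms when the excluded minor is an apex graph. The proofs that reach all excluded minors solve more general problems and need more machinery. Dreier and Rossmanith [6] evaluate counting formulas on classes of bounded expansion by means of transitive fraternal augmentations. Dreier, Mock and Rossmanith [5] treat nowhere dense classes by dynamic programming over the splitter game, using sparse neighborhood covers and weak coloring numbers. Balabán, Mock and Rossmanith [2] use dynamic programming along a given contraction sequence of a graph of bounded twin-width.

**Our Approach and Results.** The idea is easiest to see for PDS. Scan the vertices by decreasing degree and greedily select up to $k$ of them at pairwise distance more than 4. Call these *pivots*. Suppose that a vertex $x$ of an optimal solution is at distance more than 4 from all pivots. Then there are $k$ pivots, each of degree at least that of $x$. The other $k-1$ solution vertices cannot interfere with all of them, so some pivot can replace $x$. Hence some optimal solution lies close to the pivots.

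This says nothing if the whole graph is close to the pivots, as happens when there is a universal vertex. Our first lemma shows that the argument survives the deletion of any set $S$ of bounded size: there are $O(k)$ pivots such that every solution vertex outside $S$ is close to one of them *in $G-S$*. To locate a solution vertex $x$, we therefore guess a pivot close to it, add to $S$ this pivot and short paths between the vertices of $S$, and repeat. Our second lemma shows that $x$ itself enters $S$ after a number of rounds independent of $k$, since otherwise the added paths contain a large subdivided clique.

These two lemmas give both theorems of [1], with the same dependence on $t$, $n$ and $m$ or a better one (Theorem 1 and Corollary 1). The proof uses no earlier result. In Section 4 we also derive the sharper planar bound of [1] and, as a by-product, a polynomial kernel for PDS on planar graphs.

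Several ingredients come from earlier work. Heavy vertices that lie far apart are used in [1]. Applying an exchange to an extremal optimal solution is the idea of [8], and the case $S=\emptyset$ of Lemma 1 is essentially their argument. Dawar and Kreutzer [3] classify vertices by their distances to a small deleted set in order to solve ordinary domination. Deleting short paths between earlier choices is Splitter's strategy in the game of Grohe, Kreutzer and Siebertz [11], which was applied to PDS in [5]. A related closure under short paths appears in [4]. Lemma 2 is a variant of the fact that Splitter wins. In [11] that fact is deduced from uniform quasi-wideness, whereas we argue directly.

## 2 Preliminaries

Let $G=(V,E)$ be an undirected graph with $V=\{1,\dots,n\}$ and $m$ edges. The length of a path is its number of edges, and $d_G$ denotes distance in $G$. We write $N^i_G[v]=\{u \mid d_G(u,v)\le i\}$. For $Y\subseteq V$ we put $B_i(Y)=\bigcup_{v\in Y}N_G^i[v]$, and we abbreviate $B_r$ to $B$. Thus $B$ always refers to the whole graph $G$. The weight of a set is the sum of the weights of its vertices.

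> WP-$(k,r,t)$-C: The input is a graph $G$, weights $w:V\to\{0,1\}$ and integers $k,r,t$. Decide whether some $Y\subseteq V$ with $|Y|\le k$ has $w(B(Y))\ge t$.

PDS is the case $r=1$, $w\equiv1$. We assume $k,r,t\ge1$, as the other cases are trivial. We need only one property of the input graph.

**Definition 1** *A graph is* $(h,r)$-sparse *if it contains no subdivision of $K_h$ in which every edge of $K_h$ is represented by a path of length at most $8r$.*

Both families considered in [1] have this property.

- An $H$-minor-free graph is $(|V(H)|,r)$-sparse for every $r$, because a subdivision of $K_{|V(H)|}$ has $H$ as a minor.
- Let $\mathscr G_f$ be the class of graphs of local treewidth at most $f$, that is, graphs in which every ball of radius $i$ induces a subgraph of treewidth at most $f(i)$. A subdivision as in Definition 1 has treewidth at least $h-1$ and lies within distance $12r$ of any one of its branch vertices. So every graph in $\mathscr G_f$ is $(f(12r)+2,r)$-sparse.

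More generally, a class is *nowhere dense* if for every $r$ there is an $h$ such that all its graphs are $(h,r)$-sparse.

## 3 An FPT Algorithm for Weighted Partial-$(k,r,t)$-Center

Among the sets $Y$ of at most $k$ vertices that maximize $w(B(Y))$, fix one whose sum of elements is smallest, and call it $C$. Our aim is to compute a small superset of $C$.

### 3.1 Getting Close to the Solution

Let $S\subseteq V$. The *profile* of a set $Y\subseteq V$ is the function $p_Y:S\to\{0,\dots,r+1\}$ given by $p_Y(s)=\min\{d_G(Y,s),\,r+1\}$. We write $p_v$ for $p_{\{v\}}$. For any function $q:S\to\{0,\dots,r+1\}$, let
$$U_q=\{u\in V \mid q(s)+d_G(s,u)\le r \text{ for some } s\in S\}.$$
If $Y$ has profile $q$, then $U_q$ consists of the vertices reachable from $Y$ by a walk of length at most $r$ that visits $S$. Hence:

> $(*)$ If $p_Y=q$, then $U_q\subseteq B(Y)$, and every path of length at most $r$ from $Y$ to a vertex outside $U_q$ avoids $S$.

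For each pair of functions $p,q:S\to\{0,\dots,r+1\}$ we perform the following scan.

**(P1)** List the vertices $v\in V\setminus S$ with $p_v=p$ by decreasing value of $w(B(v)\setminus U_q)$. In a tie, the smaller vertex comes first.

**(P2)** Go through the list, and select a vertex whenever its distance in $G-S$ to every vertex already selected in this scan exceeds $4r$. Stop when $k$ vertices are selected or the list ends.

The selected vertices are called *pivots*, and $L(S)$ is the set of pivots of all the scans. Thus $|L(S)|\le k(r+2)^{2|S|}$. The next lemma holds in every graph.

**Lemma 1** *For every $S\subseteq V$ and every $x\in C\setminus S$ there is a pivot $v\in L(S)$ with $d_{G-S}(x,v)\le4r$.*

**Proof:** Suppose not. Put $Y=C\setminus\{x\}$ and $U=U_{p_C}$, and consider the scan for the pair $(p_x,p_C)$. The vertex $x$ is on its list and would have been selected had the scan reached it. So the scan selected $k$ vertices that precede $x$.

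In $G-S$, each of the at most $k-1$ vertices of $Y\setminus S$ is within distance $2r$ of at most one of these $k$ pivots. Hence one of them, say $v$, satisfies
$$d_{G-S}(v,y)>2r\quad\text{for all } y\in Y\setminus S. \tag{1}$$

Let $C'=Y\cup\{v\}$. Since $p_v=p_x$, we have $p_{C'}=p_C$. By $(*)$, both $B(C)$ and $B(C')$ contain $U$. With $R=U\cup B(Y)$, this gives
$$B(C)=R\cup(B(x)\setminus U),\qquad B(C')=R\cup(B(v)\setminus U).$$
The second union is disjoint. Otherwise some $u\notin U$ is joined by paths of length at most $r$ to $v$ and to some $y\in Y$. By $(*)$ applied to $C'$, both paths avoid $S$, which contradicts (1). Therefore
$$w(B(C'))-w(B(C))\ \ge\ w(B(v)\setminus U)-w(B(x)\setminus U).$$
Since $v$ precedes $x$ on the list, either the right-hand side is positive, or it is zero and $v<x$. Both cases contradict the choice of $C$. □

### 3.2 Bounding the Number of Rounds

An *$S$-link* is a path of length at most $8r$ that joins two distinct vertices of $S$ and has no inner vertex in $S$. For every pair of vertices joined by an $S$-link, choose one such link by breadth-first search. Let $S^+$ be $S$ together with the vertices of the chosen links. Then $|S^+|\le|S|+(8r-1)\binom{|S|}2\le4r|S|^2$.

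**Lemma 2** *Let $G$ be $(h,r)$-sparse, let $0\le d\le4r$, and put $\ell=h^{2d}$. Let $x\in V$ and $S_0,\dots,S_\ell\subseteq V$ be such that, for every $i<\ell$,*

*(a) $S_i^+\subseteq S_{i+1}$; and*

*(b) $G-S_i$ contains a path of length at most $d$ from $x$ to a vertex of $S_{i+1}$.*

*Then $x\in S_\ell$.*

**Proof:** We use induction on $d$. For $d=0$ we have $\ell=1$, and (b) gives $x\in S_1$.

Let $d\ge1$. The sets increase, so the subsequence $S_0,S_{h^2},S_{2h^2},\dots,S_\ell$ satisfies (a). If it satisfies (b) with $d-1$ in place of $d$, we are done by induction. Otherwise there is an $i\le\ell-h^2$ such that the ball
$$K=N^{d-1}_{G-S_i}[x]$$
is disjoint from $S_{i+h^2}$. We show that this is impossible.

The first $h$ rounds from $i$ on supply the branch vertices of a clique. For $i\le j<i+h$, condition (b) gives a path of length at most $d$ in $G-S_j\subseteq G-S_i$ from $x$ to a vertex $u_j\in S_{j+1}\setminus S_j$. The $h$ vertices $u_j$ are distinct and lie in $S_{i+h}$, hence outside $K$. Each has a neighbor in $K$, namely its predecessor on the path. So any two of them are joined by a path of length at most $2d\le8r$ with all inner vertices in $K$. This path is an $S_j$-link for every $j$ with $i+h\le j<i+h^2$.

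The remaining rounds supply the edges. There are $h^2-h\ge\binom h2$ indices $j$ in this range, so we can give each pair of branch vertices its own index $j$. By (a), that pair is joined by an $S_j$-link with all inner vertices in $S_{j+1}\setminus S_j$. These difference sets are pairwise disjoint and contain no branch vertex. The links therefore form a subdivision of $K_h$ forbidden by Definition 1. □

### 3.3 The Algorithm

**Theorem 1** *There is an algorithm for WP-$(k,r,t)$-C that runs in time $O((2k)^{ck}\cdot t\cdot(n+m))$ on $(h,r)$-sparse graphs, where $c$ is a computable function of $h$ and $r$. For $r=1$ the factor $t$ can be omitted.*

**Proof:** We describe the algorithm, which does not need to know $h$. Its correctness will follow from Lemma 1 and its running time from Lemma 2.

**Algorithm:** For $i=0,\dots,r$ and each vertex $v$, compute the list of weight-one vertices in $B_i(v)$. For $i\ge1$ this is the union of the previous lists of $v$ and its neighbors. If some list reaches $t$ elements, one center suffices and we answer Yes.

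Otherwise set $Z=\emptyset$ and call **Search**$(\emptyset,V)$, shown in Figure 1. Its second argument holds the vertices that were close to every pivot guessed so far. Finally, answer Yes if and only if some $Y\subseteq Z$ with $|Y|\le k$ has $w(B(Y))\ge t$.

> **Algorithm Search**$(S,W)$
>
> **Step 1:** Add the vertices of $S$ to $Z$. If $W\subseteq S$, **return**.
>
> **Step 2:** For every $v\in L(S)$, call **Search**$\big(S^+\cup\{v\},\ W\cap N^{4r}_{G-S}[v]\big)$.

Figure 1: Listing the candidate centers

**Correctness:** The recursion is finite because $S$ grows strictly. Let $x\in C$, and consider a call with $x\in W$, such as the initial one. If $x\in S$, then $x$ is added to $Z$. Otherwise Step 2 is executed, and by Lemma 1 one of the new calls again has $x$ in its second argument. Hence $C\subseteq Z$, and the answer is correct.

**Time Complexity:** Put $\ell=h^{8r}$. Consider a call **Search**$(S_\ell,W)$ at depth $\ell$, and let $S_0,\dots,S_\ell$ be the first arguments along its branch. Every $x\in W$ satisfies the hypotheses of Lemma 2 with $d=4r$. So $W\subseteq S_\ell$, and the call returns in Step 1. Thus the depth is at most $\ell$.

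A step increases the size of $S$ to at most $4r|S|^2+1$, so $|S|$ is always bounded by a number $s=s(h,r)$. Each call has at most $k(r+2)^{2s}$ children. Consequently the number of calls and the size of $Z$ are both $O_{h,r}(k^\ell)$, where the subscripts indicate what the constant depends on.

The lists have fewer than $t$ elements each and are computed in time $O(rt(n+m))$. Within a call, the profiles, the sets $U_q$ and the set $S^+$ are found by $O_{h,r}(1)$ breadth-first searches. For each $q$, all the values $w(B(v)\setminus U_q)$ are read from the lists in time $O(tn)$. A scan needs no sorting: at most $k$ times, we take the best remaining vertex and discard its ball of radius $4r$ in $G-S$. So a call costs $O_{h,r}(kt(n+m))$. For $r=1$ the lists have total length at most $n+2m$, and the factor $t$ disappears from these estimates.

The last step performs one breadth-first search for each of at most $(|Z|+1)^k$ sets. Since $|Z|=O_{h,r}(k^\ell)$, the stated bound follows. □

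By the observations in Section 2, Theorem 1 implies Theorems 3 and 6 of [1].

**Corollary 1** *On each class $\mathscr G_f$, on the $H$-minor-free graphs for each fixed $H$, and more generally on each nowhere dense class, WP-$(k,r,t)$-C is solvable in time $O(\tau(k,r)\cdot t\cdot(n+m))$ for some function $\tau$. On each of these classes, PDS is solvable in time $(2k)^{O(k)}(n+m)$.*

## 4 Planar Graphs

We record two further consequences, which are not needed for the results above. The first is the planar bound of [1, Theorem 4]. As in [8], a single round of the exchange argument reduces the problem to standard dynamic programming. We use the following fact [7, Lemma 4 and its proof]. Given a connected planar graph with a rooted spanning tree, one can find in polynomial time a tree decomposition in which each bag is the union of at most three tree paths starting at the root.

**Theorem 2** *On planar graphs, WP-$(k,r,t)$-C is solvable in time $2^{O(kr)}n^{O(1)}$.*

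**Proof:** The set $L=L(\emptyset)$ has at most $k$ vertices, and $C\subseteq B_{4r}(L)$ by Lemma 1. The graph $G'=G[B_{5r}(L)]$ contains every path of length at most $r$ starting in $C$, so it has the same optimum as $G$. It is covered by at most $k$ of its own balls of radius $5r$, and a shortest path of $G'$ has at most $10r+1$ vertices in each. Applying the fact above to a breadth-first tree of each component, we get a tree decomposition of $G'$ whose bags are connected and have size at most $b=3k(10r+1)$.

Consider the labelings $\lambda:V(G')\to\{0,\dots,r+1\}$ with at most $k$ zeros such that

- the labels of adjacent vertices differ by at most one, and
- every vertex with a label in $\{1,\dots,r\}$ has a neighbor with a smaller label.

In such a labeling, every vertex with label at most $r$ is within distance $r$ of a zero. Conversely, the distance to a set of at most $k$ centers, truncated at $r+1$, is such a labeling. So the optimum is the maximum of $w(\{v\mid\lambda(v)\le r\})$ over these labelings.

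We compute this maximum bottom-up. A state records the labels in the bag, which of its vertices have already seen a neighbor with a smaller label, and the number of zeros used. A bag is connected, so it has at most $(r+2)3^b\cdot2^b\cdot(k+1)=2^{O(kr)}$ states. The children of a node are merged into its table one at a time, by trying all pairs of states whose labels agree on the common vertices and counting these vertices once. The second condition is checked when the topmost bag containing a vertex is complete. □

The second consequence concerns a question from the conclusion of [1]. Its analogue for Partial Vertex Cover was settled in [12].

**Corollary 2** *PDS on planar graphs has a kernel of size polynomial in $k$.*

**Proof:** Assume $k,t\le n$, and let $c=c(5,1)$ be the constant of Theorem 1. If $n\ge(2k)^{ck}$, that theorem solves the instance in polynomial time. Otherwise $\log n=O(k\log 2k)$. In polynomial time we then either answer Yes or compute a set $Z\supseteq C$ of size $k^{O(1)}$.

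Group the vertices $v$ according to $B(v)\cap Z$. Three vertices of a planar graph have at most two common neighbors, so there are $O(|Z|^3)$ groups. These subsets of $Z$, the sizes of the groups, $k$ and $t$ form an equivalent instance of weighted maximum coverage with $k^{O(1)}$ bits. That problem is in NP, and planar PDS is NP-hard already for $t=n$ [9]. A polynomial-time reduction therefore turns this instance into a planar PDS instance of size $k^{O(1)}$. □

## 5 Conclusion

On sparse graphs the centers of an optimal partial cover can be located one at a time, each by a search whose depth does not depend on $k$. This is why no decomposition of the graph is needed.

We have not tried to optimize the constant $c(h,r)$, which is very large, and the algorithms of [8] remain faster in $k$ on apex-minor-free graphs. Two questions arise. Can a similarly short argument give a set of candidates whose size has an exponent polynomial in $h$ and $r$? Can the final exhaustive search be replaced by a simple procedure that takes time $2^{O(k)}n^{O(1)}$ on $H$-minor-free graphs?
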